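\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Torsion and separation in higher homotopy groups]{Torsion and separation in the higher homotopy groups of hypersolvable arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated abelian group is the group of $\pi_1$--invariants in $\pi_2$ of the complement of a $2$--generic arrangement in $\C^4$, and is a direct summand of both $\pi_2$ and $\gr^1_I\pi_2$. So the first higher homotopy group of a hypersolvable arrangement can have torsion of any order, and so can the decomposable Orlik--Solomon algebra. This settles the questions of Macinic, Matei and Papadima. We also compute the whole first higher homotopy group, without completing it, for arrangements in $\C^d$ with $d+1$ directions in general position. When it occurs in degree $d-1$, we deduce that it is a direct sum of cyclic groups, is $I$--adically separated, and has solvable word problem.
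\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\A$ be a central complex arrangement of rank $r$, with complement $X$, which is hypersolvable \cite{JP} but not supersolvable. Its first non-zero higher homotopy group $\pi_p=\pi_p(X)$ occurs in a combinatorially determined degree $p<r$; see \cite{PS}. It is a module over $R=\Z\pi_1$, filtered by the powers of the augmentation ideal $I$.

The case $p=r-1$ is well understood. It contains Hattori's generic arrangements \cite{H}, the universal cover of $X$ is a wedge of spheres, and Dimca and Papadima \cite{DP} proved that $\gr_I\pi_p$ is torsion-free. For arbitrary $p$, Macinic, Matei and Papadima \cite{MMP} computed $\pi_p/I^2\pi_p$. They showed that $\gr^1_I\pi_p$ is torsion-free exactly when the decomposable Orlik--Solomon algebra $A_+=\Lambda/\Lambda^+\I$ is torsion-free in degree $p+2$. Here $\Lambda$ is the integral exterior algebra on $\A$, and $\I$ is the Orlik--Solomon ideal. They asked whether this always holds, at least for \emph{$2$--generic} arrangements, in which any three hyperplanes are independent. Torsion-freeness of $A_+$ for all simple matroids was later announced in \cite{M}.

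Torsion is known in lower central series quotients of arrangement groups \cite{Su} and in the homology of Milnor fibers \cite{DS}. For $\pi_p$ there are two difficulties. Torsion in a graded piece need not come from the module, and it is not clear that the nilpotent quotients see all of the module. Our concern here is the group $\pi_p$ itself, in the first case not covered by \cite{DP}, namely $p=r-2$.

\subsection{Results}
The main result is Theorem \ref{th:main}. Given a finitely generated abelian group $T$, we construct a $2$--generic arrangement in $\C^4$ with
\[
(\pi_2)^{\pi_1}\cong T,\qquad \gr^1_I\pi_2\cong T\oplus\Z^k \quad\text{for some } k,
\]
and with $T$ a direct summand of the abelian group $\pi_2$. In particular, the universal cover need not be a wedge of spheres, even though $\pi_1$ is free abelian. Rank $4$ is the least possible, by \cite{DP}. The questions in \cite[\S1.3, Remarks 4.6 and 4.8]{MMP} all have negative answers, and the statement announced in \cite{M} does not hold (Corollary \ref{cor:os}).

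The examples are arrangements of planes in $\PP^3$ with normal crossings outside finitely many quadruple points, a situation studied in general by Libgober \cite{L}. In the spirit of von Staudt's constructions, we encode linear equations in incidences. The unknowns, however, are coefficients of syzygies of $\I$, rather than coordinates.

The second group of results concerns affine arrangements in $\C^d$ with $d+1$ parallel classes, any $d$ of whose directions are independent. Theorem \ref{th:pres} gives a closed formula for a presentation of $\pi_{d-1}$ over $\Z\pi_1$. From it we derive, in Theorem \ref{th:sep}, the structure of this group, and the fact that it embeds in its $I$--adic completion.

\subsection{Questions}
We do not compute $\pi_p$ for all hypersolvable arrangements, and we construct torsion only for $p=2$. In our examples we determine $\pi_2$, as an abelian group, up to the summand $\bigcap_k I^k\pi_2$. Is this summand zero? Can the groups in Theorem \ref{th:sep} have torsion? Can $\pi_2$ of a non-hypersolvable arrangement be finite and non-trivial?

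\section{From the second graded piece to the homotopy group}
\label{sec:lin}

We view a central arrangement in $\C^4$ as a finite set $S$ of points in the dual $\PP^3$. Let $Q$ be the set of its coplanar quadruples, which we call \emph{circuits}. We say that $S$ is \emph{sparse} if $|S|\ge5$, $Q\neq\emptyset$, and distinct circuits share at most two points. Then no three points are collinear. So the arrangement is $2$--generic, hence hypersolvable, with $\pi_1=\Z^S$ and $p=2$; see \cite[Remark 4.6]{MMP}.

Let $\delta$ be the derivation of $\Lambda$ with $\delta(e_x)=1$ for $x\in S$. For $S$ sparse, the elements $\delta(e_q)$, $q\in Q$, have no monomials in common, and they form a basis of $\I^3$. Identify $\gr_IR$ with the polynomial ring $\Z[S]$. Let $\MM$ be the graded $\Z[S]$--module with generators $w_q$ ($q\in Q$) of degree $0$, and one relation
\begin{equation}\label{eq:lin}
\sum_{q\in Q,\ x\in S}\big(\text{coefficient of $e_\sigma$ in }\delta(e_q)e_x\big)\,x\,w_q=0
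\end{equation}
for each $4$--subset $\sigma\subseteq S$. We use the following special case of \cite[Theorems 3.1 and 3.5]{MMP}.

\begin{theorem}[\cite{MMP}]\label{th:mmp}
For $S$ sparse, there is a surjection of graded modules $\MM\to\gr_I\pi_2$, bijective in degrees $0$ and $1$. It sends $\{w_q\}$ to the basis of $\gr^0_I\pi_2=H_3(\pi_1)/H_3(X)$ dual to $\{\delta(e_q)\}$.
\end{theorem}

Note that $\delta(e_qe_x)=\delta(e_q)e_x+e_q$. For $\sigma=q\in Q$, relation \eqref{eq:lin} says that $\sum_{x\in q}xw_q=0$. The other relations involve only elements $xw_q$ with $x\notin q$. Writing $W$ for the subgroup generated by the latter, we get
\[
\MM_1\cong\Z^{3|Q|}\oplus W.
\]

A \emph{cell} is a $5$--set $q\cup\{x\}$ with $q\in Q$; it determines $q$ and $x$. A \emph{chain} with coefficients in an abelian group $D$ is a sum $c=\sum d_{q,x}\,e_qe_x\in D\otimes\Lambda^5$, taken over the cells. It is a \emph{cycle} if $\delta c=0$.

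\begin{lemma}\label{lem:hom}
The rule $xw_q\mapsto d_{q,x}$ identifies the group of cycles with coefficients in $D$ with $\Hom(W,D)$.
\end{lemma}

\begin{proof}
The rule respects the relations exactly when $\delta c$ is a combination of the monomials $e_q$, $q\in Q$. Such a combination is zero, because $\delta^2c=0$ and the $\delta(e_q)$ have no monomials in common.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $S$ be sparse, and assume that $yW=0$ in $\MM$ for all $y\in S$. Then $\gr^k_I\pi_2$ is torsion-free for $k\ne1$, the group of invariants $(\pi_2)^{\pi_1}$ is isomorphic to $W$, and
\[
\pi_2=(\pi_2)^{\pi_1}\oplus\bigcap_kI^k\pi_2\oplus F
\]
as an abelian group, with $F$ free.
\end{proposition}

\begin{proof}
By \cite{H}, the second homotopy group of the subarrangement $q\in Q$ is $L_q=\Z[\Z^q/(1,1,1,1)]$. Inclusions of complements give an $R$--linear map $\phi\colon\pi_2\to L=\bigoplus_qL_q$. By naturality, $\gr^0\phi$ sends $w_q$ to a generator of $\gr^0_IL_q$. So the composite
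\[
\MM\to\gr_I\pi_2\to\gr_IL
\]
is onto, and its kernel is generated by $W$. By assumption, this kernel equals $W$. Theorem \ref{th:mmp} now shows that $\gr^k\phi$ is bijective for $k\ne1$, and that $\gr^1\phi$ is onto with kernel $W$. This proves the first claim. It also shows that the $I$--adic completion of $\phi$ has kernel $W$, with trivial $\pi_1$--action.

Put $N=\ker\phi$ and $K=\bigcap_kI^k\pi_2$. Since $L$ is separated, $K\subseteq N$. The ring $R$ is Noetherian and our modules are finitely generated, so completion is exact. Hence $\widehat N\cong W$, the kernel of $N\to\widehat N$ is $K$, and $IN\subseteq K$. By Krull's intersection theorem, $uK=0$ for some $u\in1+I$. Thus $K=IK$, so $I^kN=K$ for all $k\ge1$, and $N/K=\widehat N\cong W$.

The element $u$ kills $K$ and acts as the identity on $N/K$. Therefore $N=uN\oplus K$ and $uN\cong W$. We have $I\cdot uN\subseteq uK=0$, so $uN$ consists of invariants. Conversely, an invariant $\xi$ lies in $N$, because $L$ has no non-zero invariants, and $\xi=u\xi$. Finally, $\pi_2/N$ is a subgroup of the free abelian group $L$, so it is free.
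\end{proof}

\section{Networks of planes}
\label{sec:net}

A \emph{frame} is an ordered $5$--tuple of points of $\PP^3$, no four coplanar. We shall use sequences $z_0,z_1,\dots$ in which any five consecutive points form a frame, and in which the quadruples
\begin{equation}\label{eq:ab}
\alpha_t=\{z_t,z_{t+1},z_{t+4},z_{t+5}\},\qquad
\beta_t=\{z_t,z_{t+2},z_{t+3},z_{t+5}\}
\end{equation}
are coplanar. Call such a sequence \emph{admissible}. The condition is invariant under reversal.

Lift a frame $(z_0,\dots,z_4)$ to vectors $v_i$, $i\in\Z/5$, with $\sum v_i=0$. The next point $z_5$ must lie on the line
\begin{equation}\label{eq:line}
L=\langle z_0,z_1,z_4\rangle\cap\langle z_0,z_2,z_3\rangle
=\langle v_0,v_1+v_4\rangle=\langle v_0,v_2+v_3\rangle .
\end{equation}
The admissible choices are $v_0+(1-\lambda)(v_1+v_4)$, with $\lambda\in\C^*$. Let $P_i$ be the projection of $\C^4$ onto $\langle v_{i-1},v_{i+1}\rangle$ along $\langle v_{i-2},v_{i+2}\rangle$, and set $h_i(\lambda)=1+(\lambda-1)P_i$. Then $h_0(\lambda)$ fixes the points $z_1,\dots,z_4$ and sends $z_0$ to $z_5$. By induction, if $5$ divides $b$, the frame $(z_b,\dots,z_{b+4})$ is the image of the initial frame under
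\[
\mu(\lambda_0,\dots,\lambda_{b-1})=h_0(\lambda_0)h_1(\lambda_1)\cdots h_{b-1}(\lambda_{b-1})\in\PGL_4(\C).
\]

\begin{lemma}\label{lem:steer}
For $b$ large, $\mu\colon(\C^*)^b\to\PGL_4(\C)$ is onto.
\end{lemma}

\begin{proof}
The connected groups $h_i(\C^*)$ generate a closed subgroup, which is a finite product of them \cite[Proposition 2.2]{B}. As $h_i(1)=1$, it is enough to show that the $P_i$ generate the Lie algebra $\mathfrak{pgl}_4=\mathfrak{sl}_4$.

Define a symplectic form by $\omega(v_i,v_{i+1})=1$ and $\omega(v_i,v_{i+2})=0$. The commutator $[P_{i-1},P_{i+1}]$ sends $v_{i-1}$ to $v_i$, sends $v_{i+1}$ to $-v_i$, and kills the other $v_j$. So it is the map $v\mapsto\omega(v,v_i)v_i$. Under $\mathfrak{sp}_4\cong\operatorname{Sym}^2\C^4$ these maps are the squares $v_i^2$, and successive brackets give all $v_iv_j$ with $1\le i<j\le4$. Thus we obtain $\mathfrak{sp}_4$, a maximal subalgebra of $\mathfrak{sl}_4$. The element $P_0-\frac12$ is not in $\mathfrak{sp}_4$, since its eigenspace $\langle v_2,v_3\rangle$ is not isotropic.
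\end{proof}

Fix such a multiple $b\ge100$ of $5$, and put $\ell=5b+4$.

A \emph{network} consists of a finite set $B$ and a finite non-empty family of \emph{strands}. A strand is a sequence of symbols $(z_0,\dots,z_\ell)$. Its two \emph{ends}, $(z_0,\dots,z_4)$ and $(z_\ell,\dots,z_{\ell-4})$, each consist of five distinct elements of $B$. Its other terms are \emph{new} points, which are distinct and belong to no other strand. The circuits of the network are the quadruples \eqref{eq:ab}. An end $(z_0,\dots,z_4)$ has \emph{origin} $z_0$, and its circuits contain exactly three triples from $B$:
\begin{equation}\label{eq:triples}
\{z_0,z_1,z_4\},\quad\{z_0,z_2,z_3\},\quad\{z_1,z_3,z_4\}.
\end{equation}
We require that different ends have different origins, and have no triple \eqref{eq:triples} in common.

The gaps between consecutive indices in the triples of $\alpha_t$ and $\beta_t$ are
\begin{equation}\label{eq:gaps}
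\alpha:\ (1,3),(1,4),(4,1),(3,1);\qquad\beta:\ (2,1),(2,3),(3,2),(1,2).
\end{equation}
These eight pairs are distinct. Hence two circuits of a network share at most two points.

An \emph{open network} is obtained by deleting from each strand a segment of at least five consecutive new points, along with the circuits that meet it. What remains is $B$, with an \emph{arm} growing from each end. It can be built from $B$ by extending arms one point at a time, and each step creates two circuits. A \emph{realization} of an open network places $B$ in general position in $\PP^3$ and makes every arm an admissible sequence. The realizations form an irreducible variety, with one parameter $\lambda\in\C^*$ for each new point.

\begin{lemma}\label{lem:open}
In a generic realization of an open network, the only coplanar quadruples are the circuits.
\end{lemma}

\begin{proof}
All statements below refer to generic realizations.

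\emph{Step 1.} Suppose the lemma holds for an open network. Let $z_0,\dots,z_4$ be the last five points of an arm, and assume that either $z_4$ is new or there are no new points at all. We claim that $\{z_0,z_1,z_4\}$ and $\{z_0,z_2,z_3\}$ are the only triples whose plane contains the line $L$ from \eqref{eq:line}.

These two triples lie in no circuit of the open network, so their planes contain no further points. Any other plane through $L$ contains $z_0$ and none of $z_1,\dots,z_4$. If it is spanned by a triple, it is therefore of the form $\Pi=\langle z_0,x,y\rangle$, with $x,y$ outside the frame.

We can move $z_4$, keeping all other points fixed, so that $\langle z_0,z_1,z_4\rangle$ turns about the line $z_0z_1$. This is clear when there are no new points. If $z_4$ is new, it moves on a line that meets $z_0z_3$ away from $z_0$, and $z_1z_2$ away from $z_1$; such a line is skew to $z_0z_1$. During this motion $L$ sweeps out $\langle z_0,z_2,z_3\rangle$. So $\Pi$ is that plane, a contradiction.

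\emph{Step 2.} The lines $L,L'$ given by \eqref{eq:line} for two different ends are skew. Let $c\ne c'$ be the origins. The only point of $B$ on $L$ is $c$.

Suppose the second end contains a point $f$ which is not in the first, and move $f$. If $f=c'$, then $L'$ is a general transversal to two skew lines different from $L$, so it misses $L$. If $f\neq c'$, then $L'$ sweeps out the pencil through $c'$ in one of its two defining planes. This plane does not contain $L$, by Step 1 applied to $B$, and $c'\notin L$. Again $L'$ misses $L$.

Suppose now that the two ends consist of the same five points. Then $L=\langle v_c,v_{c'}+v_f\rangle$ and $L'=\langle v_{c'},v_c+v_{f'}\rangle$, where $\{c,c',f\}$ and $\{c,c',f'\}$ are triples \eqref{eq:triples} of the respective ends. So $f\ne f'$, and the two lines span $\PP^3$.

\emph{Step 3.} Take a counterexample with the fewest new points, and a coplanar quadruple in it which is not a circuit. There is at least one new point. By minimality, the quadruple contains the last new point of every arm that has one, and the other three points span a plane. This plane contains the whole line on which that last point moves. By Step 1, no arm has two new points. By Step 2, there is only one new point altogether. This contradicts Step 1 for $B$.
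\end{proof}

\begin{proposition}\label{prop:real}
Every network can be realized by a sparse set $S\subset\PP^3$, defined over a number field, whose circuits are those of the network.
\end{proposition}

\begin{proof}
Place $B$ generically. The group $\PGL_4(\C)$ acts simply transitively on frames. So the admissible sequences joining the two ends of a strand are the solutions of an equation
\[
\mu(\lambda^1)\mu(\lambda^2)\cdots\mu(\lambda^5)=g,\qquad\lambda^j\in(\C^*)^b .
\]
By Lemma \ref{lem:steer}, the values taken by $\mu$ at points where it is a submersion contain a dense Zariski open set $U$. Since $U\cdot U=\PGL_4(\C)$, there is a solution at which all five factors are submersions. A small neighborhood of it in the solution set is a connected complex manifold. On this manifold, forgetting any one block $\lambda^j$ is an open map. Let $Z$ be the product of these manifolds over all strands.

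Take a quadruple which is not a circuit. On each strand, choose $j$ such that the quadruple avoids the points $z_t$ with $(j-1)b+5\le t<jb$, and delete these points. The two remaining arms are parametrized by the blocks other than $\lambda^j$. Hence $Z$ maps onto an open set of realizations of the resulting open network, with the given $B$. By Lemma \ref{lem:open}, the determinant of the quadruple is not identically zero on $Z$.

There are finitely many quadruples, so some point of $Z$ has exactly the prescribed circuits. Its points are distinct, and form a sparse set, because circuits share at most two points. The conditions are polynomial equations and inequations over $\mathbb Q$, so they have an algebraic solution too.
\end{proof}

\section{Arbitrary torsion}
\label{sec:tors}

We now find the cycles of a network, with coefficients in any abelian group $D$. Within a strand we often write $t$ for $z_t$.

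\begin{lemma}\label{lem:collapse}
Let $c$ be a chain of an open network. If $\delta c$ involves only points of $B$, then $c=0$.
\end{lemma}

\begin{proof}
We induct on the number of new points; $B$ itself has no cells. Let $z_5$ be the last new point of an arm, preceded by $z_0,\dots,z_4$. Write $c=e_5c'+c''$, where $c'$ and $c''$ do not involve $z_5$. Then $\delta c'=0$. The $4$--sets that may occur in $c'$ are the sets $\{0,1,4,x\}$, the sets $\{0,2,3,x\}$, and the circuits not containing $z_5$.

Let $q$ be such a circuit. It has a point $x$ outside the frame $\{0,\dots,4\}$. Its other three points form neither $\{0,1,4\}$ nor $\{0,2,3\}$, so some pair of them is contained in neither of these triples. This pair and $x$ form a face of $q$ which belongs to no other $4$--set on our list. Hence $q$ does not occur in $c'$. Among the remaining sets, $\{1,4,x\}$ is a face only of $\{0,1,4,x\}$, and $\{2,3,x\}$ only of $\{0,2,3,x\}$. So $c'=0$, and induction applies to $c''$.
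\end{proof}

On a strand $s$, put $f_t=e_te_{t+1}\cdots e_{t+4}$ and
\[
c_t=\delta(e_te_{t+1}\cdots e_{t+5})-f_{t+1}+f_t .
\]
The four terms of $c_t$ are obtained by omitting one of $t+1,\dots,t+4$. Each contains $\alpha_t$ or $\beta_t$, so $c_t$ is a chain. Since $\delta c_t=\delta f_t-\delta f_{t+1}$, the chain $c(s)=\sum_{t=0}^{\ell-5}c_t$ satisfies
\[
\delta c(s)=\delta f_0-\delta f_{\ell-4},
\]
which involves only the ends of $s$. Call $z_t$ \emph{interior} if $30\le t\le\ell-30$.

\begin{lemma}\label{lem:interior}
Let $c$ be a cycle of a network. A cell which contains an interior point of $s$, and is not a term of any $c_t$, has coefficient zero in $c$. Moreover, there is $a_s\in D$ such that $c$ agrees with $a_sc_t$ on the terms of $c_t$, for $30\le t\le\ell-35$.
\end{lemma}

\begin{proof}
Consider a cell $q\cup\{x\}$, and a face $\tau\cup\{x\}$ of it, where $\tau\subset q$ is a triple. If the face belongs to another cell, then the circuit of that cell contains $x$ and two points of $\tau$. If it belongs to no other cell, then $q\cup\{x\}$ has coefficient zero. So we may assume that $q$ and $x$ lie on $s$, within distance $10$ of an interior point.

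Shift the indices so that $q=\alpha_0$ or $\beta_0$. If the cell is not a term of $c_0$, we may assume by symmetry that $x\ge6$. Then no circuit contains both $0$ and $x$. We use the list \eqref{eq:gaps}.

Let $q=\alpha_0$. For $x>6$, the face $\{0,1,4,x\}$ belongs to no other cell. For $x=6$, the same is true of $\{0,4,5,6\}$. So the coefficient vanishes. Now let $q=\beta_0$. The face $\{0,2,3,x\}$ belongs to another cell only for $x=6,7$. That cell is $\alpha_2\cup\{0\}$, whose coefficient vanishes by the previous case, reversed. This proves the first assertion.

It follows that, for $30\le t\le\ell-35$, the only cells of $c$ containing both $t$ and $t+5$ are the four terms of $c_t$. The faces containing both $t$ and $t+5$ must cancel in $\delta c$. This says that the four coefficients form a $2$--cycle on the boundary of the tetrahedron $\{t+1,\dots,t+4\}$. So they are the coefficients of $a_tc_t$, for some $a_t\in D$. Finally, the coefficient of $\{t,t+1,t+2,t+4\}$ in $\delta c$ is $\pm(a_t-a_{t-1})$, so $a_t$ is constant.
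\end{proof}

\begin{proposition}\label{prop:cycles}
The cycles of a network are the chains $\sum_sa_s\,c(s)$ with
\begin{equation}\label{eq:flow}
\sum_sa_s\,\delta c(s)=0,
\end{equation}
and a cycle determines the elements $a_s\in D$. Moreover, for a sparse set $S$ realizing the network, $yW=0$ for all $y\in S$.
\end{proposition}

\begin{proof}
Let $c$ be a cycle, and take the $a_s$ from Lemma \ref{lem:interior}. The chain $c-\sum a_sc(s)$ avoids the points $z_{50},\dots,z_{54}$ of every strand, and its boundary involves only $B$. It vanishes by Lemma \ref{lem:collapse}. The converse and the uniqueness of the $a_s$ are clear.

Fix $y\in S$. On each strand $s$, choose $t\in\{40,100\}$ with $y\notin\{z_t,\dots,z_{t+5}\}$, and put $q_s=\alpha_t$ and $x_s=z_{t+2}$. With any coefficients, a cycle that vanishes on all the cells $q_s\cup\{x_s\}$ is zero. By Lemma \ref{lem:hom}, the elements $x_sw_{q_s}$ generate $W$. On the other hand, every cycle vanishes on $q_s\cup\{y\}$, by Lemma \ref{lem:interior}. Hence $yw_{q_s}=0$, and so $y\cdot x_sw_{q_s}=x_s\cdot yw_{q_s}=0$.
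\end{proof}

\begin{theorem}\label{th:main}
Let $T$ be a finitely generated abelian group. There is a $2$--generic, hence hypersolvable, arrangement in $\C^4$, defined over a number field, with the following properties.
\begin{enumerate}
\item The group $(\pi_2)^{\pi_1}$ is isomorphic to $T$, and is a direct summand of the abelian group $\pi_2$.
\item $\gr^1_I\pi_2\cong T\oplus\Z^{3|Q|}$, where $Q$ is the set of $4$--circuits.
\item $\gr^k_I\pi_2$ is torsion-free for all $k\ne1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct a network for which the solutions of \eqref{eq:flow} form the group $\Hom(T,D)$, naturally in $D$. By Lemma \ref{lem:hom} and Proposition \ref{prop:cycles}, we then have $W\cong T$, and Propositions \ref{prop:real} and \ref{prop:lift} finish the proof.

An end $(z_0,\dots,z_4)$ of a strand $s$ contributes $\pm a_s\,\delta(e_0\cdots e_4)$ to \eqref{eq:flow}. Exchanging $z_1$ and $z_4$ changes the sign, and preserves both the origin and the triples \eqref{eq:triples}. So all signs are at our disposal. We take $B$ to be a disjoint union of nodes of two kinds.

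A \emph{sum node} is a set $\{1,\dots,5\}$ carrying the three ends
\[
(2,4,1,3,5),\qquad(4,1,2,3,5),\qquad(1,2,4,3,5).
\]
The origins are distinct, and so are the nine triples
\[
245,\ 123,\ 345;\qquad145,\ 234,\ 135;\qquad125,\ 134,\ 235 .
\]
At this node, \eqref{eq:flow} reads $\pm a\pm a'\pm a''=0$, with any signs we wish.

An \emph{equality node} is a set $\Z/6$ carrying the six ends $(i,i+3,i+2,i+1,i+4)$, $i\in\Z/6$. The origins are distinct. The triples are the translates of $\{0,3,4\}$, $\{0,1,2\}$ and $\{1,3,4\}$, which form three different free orbits. The six ends are the facets of a $5$--simplex, and a combination of facets has zero boundary exactly when it is a multiple of the boundary of the simplex. So, with suitable signs, \eqref{eq:flow} says that the six strands carry the same element of $D$.

Disjoint unions of networks give direct sums, so we may assume $T=\Z/m\Z$, with $m\ge0$. Join $m+2$ equality nodes in a row by strands. There remain $4m+10$ unused ends, all carrying the same element $a$. Divide them into two groups, of sizes $m+4$ and $3m+6$. Each size $k$ is at least $\max(m,3)$ and congruent to $m$ modulo $2$. Attach each group to the leaves of a trivalent tree with $k-2$ sum nodes. The values on the inner strands of the tree are determined by $a$. The only remaining condition is that a signed sum of $k$ copies of $a$ vanishes, and we choose the signs so that this sum is $ma$. The solutions of \eqref{eq:flow} then form the group $\{a\in D: ma=0\}=\Hom(T,D)$.
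\end{proof}

\begin{corollary}\label{cor:os}
Let $T\ne0$ be finite. For the arrangement in Theorem \ref{th:main}, the torsion subgroups of $A_+^4$ and of $(\I/\Lambda^+\I)^4$ are isomorphic to $T$. The number of minimal generators of degree $4$ of the Orlik--Solomon ideal depends on the characteristic of the field. The universal cover of the complement is not homotopy equivalent to a wedge of spheres.
\end{corollary}

\begin{proof}
The group $A_+^4$ is the cokernel of the multiplication map $\I^3\otimes\Lambda^1\to\Lambda^4$, while $\MM_1$ is the cokernel of its transpose. So they have isomorphic torsion subgroups. Since $\Lambda/\I$ is free abelian, $(\I/\Lambda^+\I)^4$ has the same torsion as $A^4_+$, and its formation commutes with change of coefficients. Finally, the second homology group of the universal cover is $\pi_2$, which has torsion.
\end{proof}

\section{A presentation without completion}
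\label{sec:pres}

Let $n\ge4$, and let $A_1,\dots,A_n\subset\C$ be finite non-empty sets. Put $s(z)=z_1+\dots+z_n$ and
\[
Y=\prod_i(\C\setminus A_i),\qquad M=\{z\in Y: s(z)=0\},\qquad
Q=\Big\{q\in\prod_iA_i: s(q)=0\Big\}.
\]
Every arrangement in $\C^{n-1}$ with $n$ parallel classes, any $n-1$ of whose directions are independent, has a complement of the form $M$. Its cone has rank $n$ and complement $M\times\C^*$. The cone is hypersolvable, because it has the same collinearity relations as the supersolvable cone of $Y$.

A generic plane section of $M$ is the complement of $n$ families of parallel lines with only double points. By the Lefschetz theorem and \cite{OS}, the inclusion $M\subset Y$ therefore identifies $\pi_1(M)$ with $\pi_1(Y)=F_1\times\dots\times F_n$, where $F_i$ is free on meridians $x_a$, $a\in A_i$. In the rest of the paper $R=\Z\pi_1(M)$, and the $A_i$ are regarded as disjoint index sets.

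The labelled configurations $(A_i)$ with a given $Q$ form the complement of finitely many proper rational subspaces in a rational linear space. This set is connected and has integer points, and the intersection lattice is constant on it. By Randell's isotopy theorem \cite{R}, we may and do assume that $A_i\subset\Z$.

For $a\ne b$ in $A_i$, set
\[
y_{ab}=1-x_a^{-1}\ \text{ if }a>b,\qquad y_{ab}=1-x_a\ \text{ if }a<b .
\]
For $\sigma\in\prod_iA_i$, write $x_\sigma=x_{\sigma_1}\cdots x_{\sigma_n}$. Write $q\sim\sigma$ if $q\le\sigma$ or $q\ge\sigma$, coordinatewise.

\begin{theorem}\label{th:pres}
We have $\pi_j(M)=0$ for $1<j<n-2$. The left $R$--module $\pi_{n-2}(M)$ has generators $w_q$, $q\in Q$, and defining relations
\begin{align}
(x_q-1)\,w_q&=0&&\text{for }q\in Q,\label{eq:r1}\\
\sum_{q\in Q,\ q\sim\sigma}\ \Big(\prod_{i:\,q_i\ne\sigma_i}y_{\sigma_iq_i}\Big)w_q&=0&&\text{for }\sigma\in\prod_iA_i\setminus Q.\label{eq:r2}
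\end{align}
In particular, $p=n-2$ when $Q\ne\emptyset$.
\end{theorem}

The coefficients in \eqref{eq:r2} are entries of tensor products of triangular matrices. The formula was suggested by the topological description of Stokes matrices \cite{DHMS}, and by their behavior under additive convolution, for which see \cite{KS}. The proof below is a direct computation with Salvetti's model \cite{Sa}.

\begin{proof}
The space $Y$ is aspherical, so the reduced homology of the universal cover of $M$ in degree $j$ is $H_{j+1}(Y,M;R)$. By the Hurewicz theorem, it suffices to compute $H_j(Y,M;R)$ for $j\le n-1$.

\emph{A model for the pair.} Let $\Gamma_i$ be the graph whose vertices are the components of $\mathbb R\setminus A_i$, with two edges $u_a,l_a$ for each $a\in A_i$. These join the interval $a^-$ on the left of $a$ to the interval $a^+$ on its right. With coefficients in $R$, and the corresponding choice of $x_a$,
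\[
\partial u_a=a^+-a^-,\qquad\partial l_a=x_aa^+-a^- .
\]
Partition $\C\setminus A_i$ into the vertical strips over the intervals, and the open upward and downward vertical rays from the points $a$. These pieces correspond to the vertices and to the edges $u_a,l_a$. Taking products, we partition $Y$ into convex strata, indexed by the cells of the regular complex $\Gamma=\prod_i\Gamma_i$. The real part of a stratum is a product of points and open intervals, which we call the \emph{box} of the cell.

Let $\Gamma'\subset\Gamma$ be the subcomplex of cells on whose box $s$ takes both signs. A stratum meets $M$ exactly when its cell lies in $\Gamma'$ or is \emph{mixed}. Here a mixed cell is an $n$--cell whose box is a point of $Q$, and which has both a factor $u$ and a factor $l$.

The union of the strata indexed by the faces of a cell is open, and it is star-shaped about each point of the stratum of that cell. The same holds after intersecting with $M$, if that stratum meets $M$. By McCord's theorem \cite{Mc}, the maps from $Y$ and $M$ to their posets of strata are weak equivalences. So $(Y,M)\simeq(\Gamma,\Gamma_M)$, where $\Gamma_M$ is obtained from $\Gamma'$ by adding, inside each mixed cube $c$, the cone over $\partial c\cap\Gamma'$.

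Now $\partial c\cap\Gamma'$ consists of the faces of $c$ containing neither the vertex $(+,\dots,+)$ nor its opposite. It is an $(n-2)$--sphere, bounding the union of the $n$ facets at $(+,\dots,+)$. Let $\partial^+c$ be the part of the boundary of $c$ carried by those facets. The added cone is then an $(n-1)$--disc, homologous to $\pm\partial^+c$ relative to $\Gamma'$.

\emph{The pair $(\Gamma,\Gamma')$.} As a module, $C_\bullet(\Gamma,\Gamma';R)=C^0\oplus K^+\oplus K^-$. Here $C^0$ is spanned by the $n$--cells over $Q$, and the subcomplexes $K^\pm$ are spanned by the cells on whose box $\pm s>0$.

Consider the quotient complex $C^0\oplus K^+$. Each of its boxes has a lowest corner $\sigma\in\prod A_i$, with $s(\sigma)\ge0$. Filter by $s(\sigma)$. The graded piece belonging to $\sigma$ is the tensor product, over $a=\sigma_i$, of the complexes $u_a\mapsto a^+$, $l_a\mapsto x_aa^+$. Its homology is free of rank one, generated in degree $n$ by $\bigotimes(l_a-x_au_a)$. Put
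\[
\tau_a=l_a-x_au_a+(1-x_a)\sum_{b<a}u_b,\qquad
\tau'_a=l_a-u_a+(x_a-1)\sum_{b>a}u_b .
\]
Their boundaries are supported on the leftmost and the rightmost interval, respectively. So $\tau_\sigma=\bigotimes_i\tau_{\sigma_i}$ projects to a cycle of $C^0\oplus K^+$, with leading term the generator above. Hence this complex has homology only in degree $n$, spanned by the $\tau_\sigma$ with $s(\sigma)\ge0$.

It follows that $H_j(K^+)=0$ for $j<n-1$, and that $\partial^+$ induces an isomorphism $C^0/Z^+\cong H_{n-1}(K^+)$, where $Z^+$ is spanned by the $C^0$--components of these $\tau_\sigma$. The same holds for $K^-$, with $Z^-$ spanned by the $C^0$--components of $\tau'_\sigma=\bigotimes_i\tau'_{\sigma_i}$, for $s(\sigma)\le0$. Therefore $H_j(\Gamma,\Gamma';R)=0$ for $j<n-1$, and $\partial^+$ induces
\[
C^0/(Z^++Z^-)\cong H_{n-1}(\Gamma,\Gamma';R).
\]

\emph{The relations.} By the exact sequence of $(\Gamma,\Gamma_M,\Gamma')$, we have $H_j(Y,M;R)=0$ for $j<n-1$, and $H_{n-1}(Y,M;R)$ is the quotient of $C^0$ by $Z^+$, $Z^-$ and the mixed cells. Two generators remain for each $q\in Q$, namely $w_q=\bigotimes u_{q_i}$ and $w'_q=\bigotimes l_{q_i}$. The elements $\tau_q$ and $\tau_q'$ give
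\[
w'_q+(-1)^nx_qw_q=0,\qquad w'_q+(-1)^nw_q=0 .
\]
These eliminate $w'_q$ and leave \eqref{eq:r1}. For $s(\sigma)>0$, the element $\tau_\sigma$ gives $(-1)^nx_\sigma$ times \eqref{eq:r2}. For $s(\sigma)<0$, the element $\tau'_\sigma$ gives $(-1)^n$ times \eqref{eq:r2}. Finally, all the coefficients in the relations lie in $I$, so the module is non-zero when $Q\ne\emptyset$.
\end{proof}

\section{Separation of the filtration}
\label{sec:sep}

We keep the notation of Section \ref{sec:pres}, with $Q\neq\emptyset$ and $p=n-2$. The relations \eqref{eq:r2} are not homogeneous for the $I$--adic degree. They are homogeneous, however, for the length of certain paths.

A \emph{path} in $A_i$ is a sequence $(a_0,\dots,a_m)$, $m\ge0$, with consecutive terms distinct. It has $m$ steps, and length $\sum_j|a_j-a_{j-1}|\ge m$. A \emph{multipath} $\gamma$ consists of one path in each $A_i$, and its length is the sum of their lengths.

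For a set $E$, an \emph{$E$--labelling} assigns an element of $E$ to each step. Suppose that a labelled multipath $\gamma$ ends at $\sigma$, and let $q\in Q$ and $t\in E$. Define $\gamma*_tq$ by appending a step from $\sigma_i$ to $q_i$, labelled $t$, for each $i$ with $\sigma_i\ne q_i$. Let $\Theta(E)$ be the abelian group generated by the $E$--labelled multipaths ending in $Q$, with relations
\begin{equation}\label{eq:theta}
\sum_{q\in Q,\ q\sim\sigma}\gamma*_tq=0\qquad(\gamma\text{ ending at }\sigma\notin Q,\ \ t\in E).
\end{equation}
This is a functor of the set $E$. Each term of \eqref{eq:theta} is longer than $\gamma$ by exactly $|s(\sigma)|$. So $\Theta(E)$ is graded by length, and its graded pieces are finitely generated when $E$ is finite.

\begin{theorem}\label{th:sep}
As an abelian group, $\pi_p(M)\cong\Z[\Z^{n-1}]\otimes\Theta(\Z)$. Furthermore:
\begin{enumerate}
\item $\pi_p(M)$ is a direct sum of cyclic groups;
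\item one can decide whether a given $R$--linear combination of the $w_q$ vanishes;
\item $\bigcap_kI^k\pi_p(M)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $b\in A_i$. The elements
\begin{equation}\label{eq:basis}
x_{a_0}^{k_0}\,y_{a_0a_1}\,x_{a_1}^{k_1}\cdots y_{a_{m-1}a_m}\,x_{a_m}^{k_m},
\end{equation}
where $(a_0,\dots,a_m)$ is a path ending at $b$ and $k_j\in\Z$, form a $\Z$--basis of $\Z F_i$. Indeed, for fixed $a'\neq a$, the elements $x_a^ky_{aa'}$ form a basis of the augmentation ideal $I_a$ of $\Z[x_a^{\pm1}]$. By the normal form in a free product, $\Z F_i$ is the direct sum, over these paths, of the groups $I_{a_0}\otimes\dots\otimes I_{a_{m-1}}\otimes\Z[x_b^{\pm1}]$.

We record the exponents in \eqref{eq:basis} by giving the $j$--th step the label $k_j+\dots+k_m$, and the starting point the label $k_0+\dots+k_m$. Then $\bigoplus_qRw_q$ has a $\Z$--basis of multipaths ending in $Q$, with integer labels on all steps and on the $n$ starting points.

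The left multiples of \eqref{eq:r1} identify labellings that differ by adding one integer to all labels. Multiplying \eqref{eq:r2} on the left by a basis element $\gamma$ of $R$ that ends at $\sigma$, we get $\sum_q\gamma*_0q$. Now normalize each labelling so that the first starting point has label $0$. The relations become \eqref{eq:theta}, with $t$ arbitrary, and they leave the other $n-1$ starting labels unchanged. This gives the stated isomorphism.

An injection of non-empty sets has a left inverse, so $\Theta$ takes it to a split injection. Thus each graded piece of $\Theta(\Z)$ is the union of a chain of finitely generated groups, each a direct summand of the next. This proves (1). A given element involves a finite set $E$ of step labels and finitely many lengths. Its vanishing can therefore be tested in finitely many graded pieces of $\Theta(E)$, which have explicit finite presentations. This proves (2).

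For (3), let $\xi\ne0$, with step labels in a finite non-empty set $E$ and lengths at most $d$. Choose a prime $\nu$ and $j\ge1$ such that $\xi$ is non-zero modulo $\nu^j$. Choose a power $N$ of $\nu$ such that $E$, and the finite set of starting labels of $\xi$, both inject into $\Z/N$. Then $\xi$ has non-zero image under
\[
\psi\colon\pi_p(M)\longrightarrow(\Z/\nu^j)[(\Z/N)^{n-1}]\otimes\Theta(\Z/N)_{\le d}.
\]
It remains to show that $\psi$ kills $I^k\pi_p(M)$ for large $k$.

Let $\gamma$ be an unlabelled multipath with $m(\gamma)$ steps. Using the exponents in \eqref{eq:basis}, identify the span of its labellings with the Laurent ring $\Z[\Z^{n+m(\gamma)}]$, and let $J_\gamma$ be the augmentation ideal of this ring. Consider left multiplication by $x_a-1$, with $a\in A_i$. If the $i$--th path starts at $a$, it is multiplication by an element of $J_\gamma$. Otherwise it adds an initial step, and is the inclusion into the larger Laurent ring, times a unit. By induction on $k$,
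\[
I^k\cdot\bigoplus_qRw_q\ \subseteq\ \bigoplus_\gamma J_\gamma^{\max(k-m(\gamma),\,0)} .
\]
Only finitely many $\gamma$ have length at most $d$. On each of them, $\psi$ factors through the group ring $(\Z/\nu^j)[(\Z/N)^{n+m(\gamma)}]$, whose augmentation ideal is nilpotent. This proves (3).
\end{proof}

\end{document}
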